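\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{exam}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dV}{\dd_{\cV}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\vspan}[1]{\langle#1\rangle}

\title{Selfdual 4-Manifolds, Beta Surface Foliations,\\ and Third Order Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

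\begin{document}
\maketitle

\begin{abstract}
Calderbank described the selfdual conformal $4$-manifolds, complex or real of
signature $(2,2)$, which carry a $\beta$-surface foliation whose canonical
connection has selfdual curvature. I remove the hypothesis on the connection.
When it fails, the conformal structure belongs to one of two explicit families.
The first is the known family of selfdual Walker metrics. The second is built
from a third order ordinary differential equation and a solution of a
Hamilton--Jacobi equation, and its foliation is generically a simple principal
direction of the Weyl curvature. The classification holds near every point in
the holomorphic and real analytic categories. In the smooth category it holds on
a dense open set, and an example shows that it can fail elsewhere. The main tool
is a L\"uroth theorem for polynomial first integrals, proved in an appendix.
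\end{abstract}

\section{Introduction}

In~\cite{Cal}, D.~Calderbank studied selfdual conformal $4$-manifolds $M$,
complex or real of signature $(2,2)$, which are foliated by selfdual null
surfaces. His results extend the classification by M.~Dunajski and
S.~West~\cite{DW} of selfdual manifolds with a null conformal vector field. I
keep his conventions: antiselfdual null planes are \emph{$\alpha$-planes} and
selfdual null planes are \emph{$\beta$-planes}. Thus $M$ is selfdual if and only
if every $\alpha$-plane is tangent to an $\alpha$-surface~\cite{Pen,LM}, and the
$\alpha$-surfaces are then the points of the twistor space~$Z$.

A $\beta$-surface foliation determines a connection on a line bundle, and is
called \emph{selfdual} if this connection has selfdual curvature. Under that
hypothesis, Calderbank proved that the local leaf space $N$ is a projective
surface, that (in the complex case) $Z$ fibres over the space of geodesics of
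$N$, and that $M$ is recovered from a gauge field on $N$ called a projective
pair~\cite[Theorems~2.2 and~3.2]{Cal}. Projective surfaces also underlie the
later work of F.~Nakata~\cite{Nak} and of Dunajski and T.~Mettler~\cite{DM}.

A second line of work makes a different hypothesis. A $\beta$-surface foliation
is always a principal direction of the Weyl curvature. If it is a
\emph{repeated} one, then locally it is parallel for some metric in the
conformal class (a Walker metric): see P.~Law and Y.~Matsushita~\cite{LaMa}.
Selfdual Walker metrics are known explicitly~\cite{DGV,DaMu,CGGV}. The same
hypothesis is part of the definition of a weak hyperheavenly space~\cite{Chu}. I
know of no earlier classification of the foliations for which both hypotheses
fail.

The aim of this paper is to classify $\beta$-surface foliations of selfdual
manifolds locally with neither hypothesis. The answer, Theorem~\ref{main}, is
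that there is exactly one further family. In this family, the geodesic equation
on $N$ is replaced by a third order equation, and each $\beta$-surface is the
space of parabolas tangent to a plane curve. The metrics are explicit up to one
first order equation, which is solved by characteristics. For analytic $M$ no
genericity assumption is needed: the normal forms are valid near every point.

The proof rests on the following observation. Each $\beta$-surface carries a
linear pencil of foliations, that is, a Veronese web~\cite{Kry}. The Lax pair of
$M$ supplies a first integral $a$ of the pencil which is cubic in the spectral
parameter, and $a$ is trivial on every leaf exactly in Calderbank's case. It
also supplies a quintic integral, whose leading coefficient is three times the
square of that of $a$. I show that these two integrals are polynomials in a
single one, which the relation between the leading coefficients allows one to
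take linear or quadratic. This gives the two families.

The algebraic step is in an appendix. It is modelled on the theory of
neighbourhoods of rational curves, in particular on the linearity of algebraic
neighbourhoods (a result of J.~Hurtubise and N.~Kamran, see~\cite{FL}), and is
related to S.~Lvovski's theorem on the rationality of their function
fields~\cite{Lvo}. The twistor spaces of the new family are generically branched
double covers. The use of such covers to adjust the normal bundles of rational
curves is familiar from N.~Hitchin's work~\cite{Hit}; see also~\cite{FL}.

\section{The classification of beta surface foliations}

Throughout, $M$ is either holomorphic, or real of signature $(2,2)$ and smooth
or real analytic. All objects belong to the same category as $M$, and
\emph{analytic} means holomorphic or real analytic.

Write $TM\cong S\otimes S'$ locally, where $S$ is the selfdual spinor bundle,
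weighted so that the twistor operator $\mathcal T$ is conformally invariant. A
$\beta$-plane distribution $\cV$ is given by a line subbundle
$\ell\colon L\hookrightarrow S$. If $\cV$ is integrable, there is a unique
connection $\nabla$ on $L$ with $\mathcal T^\nabla\ell=0$, the \emph{canonical
connection}~\cite[Section~2]{Cal}. Let $F$ be its curvature. The two invariants
which govern the classification are the antiselfdual part $F^-$ and the
restriction $F^\cV$ of $F$ to the leaves.

By definition, the foliation is selfdual when $F^-=0$. To interpret $F^\cV$,
recall that the coupled twistor equation makes $\Psi_{ABCD}\ell^D$ a nonzero
constant multiple of $F_{(AB}\ell_{C)}$, where $\Psi$ is the Weyl
spinor~\cite[Section~6.1]{PR}. Hence $\ell$ is a principal spinor of $\Psi$,
which is simple exactly where $F^\cV\neq0$.

I now describe the two families. In both, $(x,y)$ are coordinates on the leaf
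space. For a polynomial $h$ in a parameter $\lambda$, I write $h_i$ for the
coefficient of $\lambda^i$ and $h_\lambda$ for the derivative. If $Q$ has degree
at most two, I put
\[
\widehat Q=Q_0\,\dd x^2+Q_1\,\dd x\,\dd y+Q_2\,\dd y^2.
\]

\begin{defn}\label{def:walker}
Let $R_0$, $R_1$, $R_2$ be polynomials of total degree at most two in
$(\lambda,w)$, with coefficients functions of $(x,y)$, and with $R_0$
homogeneous of degree two. The associated \emph{Walker metric}, in coordinates
$(x,y,u,v)$, is
\begin{equation}\label{walker}
g=\dd u\,\dd x+\dd v\,\dd y-\widehat Q,\qquad
Q=(uR_0-vR_1+R_2)\big|_{w=u+\lambda v}.
\end{equation}
\end{defn}

This is the family of~\cite{DGV,DaMu,CGGV} in different notation. For the second
family, let $P$, $B$ be polynomials in $\lambda$ of degree at most one, and $A$,
$C$ polynomials of degree at most three, all with coefficients functions of
$(x,y)$. Consider the third order system
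\begin{equation}\label{ode}
\frac{\dd y}{\dd x}=\lambda,\qquad
\frac{\dd\lambda}{\dd x}=Pz+A,\qquad
\frac{\dd z}{\dd x}=E(\lambda,z):=2P_1z^2+(2A_3\lambda^2+B)z+C.
\end{equation}
Let $G(x,y,p)$ be a solution of the Hamilton--Jacobi equation
\begin{equation}\label{HJ}
G_x+rG_y+E(r,f)=p\bigl(P(r)f+A(r)\bigr),
\qquad\text{where}\quad r=G_p,\quad f=pG_p-G.
\end{equation}
The method of characteristics gives a unique local solution with $G(0,y,p)$
prescribed arbitrarily. Where $G_{pp}\neq0$, one may regard $f$ as a function of
$(x,y,r)$, the Legendre transform of $G$. Then~\eqref{HJ} says that the
hypersurface $z=f(x,y,\lambda)$ is invariant under~\eqref{ode}. For fixed
$(x,y)$ this hypersurface is a curve in the $(\lambda,z)$-plane, whose tangent
parabolas are
\begin{equation}\label{parab}
z=f+p(\lambda-r)+t(\lambda-r)^2.
\end{equation}
With $z$ given by~\eqref{parab} (whether or not $G_{pp}\neq0$), put
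\begin{equation}\label{K}
K(\lambda)=E(\lambda,z)-(Pz+A)z_\lambda.
\end{equation}
The terms in $\lambda^4$ cancel, so $K$ has degree at most three.

\begin{defn}\label{def:env}
The \emph{envelope metric} associated to $(P,A,B,C,G)$, in coordinates
$(x,y,p,t)$ with $\Delta:=1-2tG_{pp}\neq0$, is
\begin{equation}\label{env}
g=(\dd p-2t\,\dd r)\,\dd x+\dd t\,(\dd y-r\,\dd x)-\widehat Q,\qquad
Q=G_y+\frac{K(\lambda)-K(r)}{\lambda-r}.
\end{equation}
\end{defn}

In both families the level surfaces of $(x,y)$ are null, and I choose the
orientation which makes them $\beta$-surfaces.

\begin{thm}\label{main}
Let $M$ be a selfdual conformal $4$-manifold with a $\beta$-surface foliation.
If $M$ is connected and analytic, then exactly one of the following holds.
\begin{enumerate}\itemsep=0pt
\item[$(i)$] $F^-\equiv0$, that is, the foliation is selfdual.
\item[$(ii)$] $F^-\not\equiv0$ and $F^\cV\equiv0$. Near every point, the
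conformal structure and foliation are those of a Walker metric~\eqref{walker}.
\item[$(iii)$] $F^-\not\equiv0$ and $F^\cV\not\equiv0$. Near every point, the
conformal structure and foliation are those of an envelope metric~\eqref{env}.
\end{enumerate}
If $M$ is smooth, the form~\eqref{walker} holds near every interior point of
$\{F^\cV=0\}$, and the form~\eqref{env} holds near every point where $F^-\neq0$
and $F^\cV\neq0$. Together with the interior of $\{F^-=0\}$, these points form a
dense open subset of $M$.
\end{thm}

Case $(i)$ is the one described in~\cite{Cal}. The converse to
Theorem~\ref{main} is as follows.

\begin{thm}\label{converse}
The metrics~\eqref{walker} and~\eqref{env} are selfdual. For~\eqref{walker},
$F^\cV=0$, and the foliation is selfdual if and only if $\lambda R_0+R_1$ is
independent of $w$. For~\eqref{env}, $F^-$ vanishes exactly where the polynomial
$P$ is zero, and $F^\cV$ vanishes exactly where $G_{ppp}=0$.
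\end{thm}

\begin{exam}
Take $P=1$, $A=B=0$ and $C=\frac23\lambda^2$, so that~\eqref{ode} is
$y'''=\frac23(y')^2$. Then $G=\frac13p^3$ solves~\eqref{HJ}. With
$\nu=\dd y-p^2\dd x$, the envelope metric is
\[
g=(1-4pt)\bigl(\dd p-\tfrac13p^2\dd x\bigr)\dd x
+\nu\bigl(\dd t+(3pt-\tfrac23)\dd x+2t^2\nu\bigr).
\]
Both $F^-$ and $F^\cV$ are nowhere zero, so case $(iii)$ does occur.
\end{exam}

\section{The Lax pair and the inverse construction}

Let $M$ be any conformal $4$-manifold with a $\beta$-surface foliation. I work
on a product neighbourhood $N\times\Sigma$ with connected leaves and coordinates
$(x,y)$ on $N$. Functions of $(x,y)$ will be called \emph{basic}. Since the
leaves are null, a representative metric has the form
\[
g=\theta_0\,\dd x+\theta_1\,\dd y,
\]
where $(\dd x,\dd y,\theta_0,\theta_1)$ is a coframe. Let $(X_0,X_1,V_0,V_1)$ be
the dual frame, and put
\[
\xi=\dd y-\lambda\,\dd x,\qquad \theta=\theta_0+\lambda\theta_1,\qquad
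L_0=V_1-\lambda V_0,\qquad X=X_0+\lambda X_1.
\]
The $\alpha$-planes are $\ker\xi\cap\ker\theta=\vspan{L_0,X}$, so $\lambda$ is
an affine fibre coordinate on the bundle of $\alpha$-planes. Let $\cF$ be the
part of this bundle where $\lambda\neq\infty$. Note that
\begin{equation}\label{gtheta}
g(Y,Y)=\theta(Y)\,\dd x(Y)\qquad\text{whenever}\quad\xi(Y)=0,
\end{equation}
so $g$ and the class of $\theta$ modulo $\xi$ determine each other. I write
$\dd_M$ for the exterior derivative at fixed $\lambda$, and $\dV$ for its
restriction to the leaves. In equations involving $\dV$, all forms are
restricted to the leaves.

\begin{lem}\label{lax}
Let $a=\dd_M\theta(L_0,X)$, a polynomial of degree at most three in $\lambda$,
and let $L_1=X+a\partial_\lambda$. Then $M$ is selfdual if and only if $L_0a=0$.
In that case $\vspan{L_0,L_1}$ is the unique integrable lift of the
$\alpha$-planes to $\cF$, and $[L_0,L_1]\in\vspan{L_0}$.
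\end{lem}

\begin{proof}
Selfduality is equivalent to the existence of an integrable lift~\cite{Pen,LM}.
Any lift is spanned by $L_0+b\partial_\lambda$ and $X+c\partial_\lambda$ for
functions $b$, $c$ on $\cF$. Modulo $\partial_\lambda$ their bracket is
$[L_0,X]+bX_1+cV_0$, and $[L_0,X]$ lies in $\cV$. Applying $\xi$ and $\theta$
shows that integrability forces $b=0$ and $c=a$. The vector field
$[L_0,X]+aV_0$ lies in $\cV\cap\ker\theta=\vspan{L_0}$, and so
$[L_0,L_1]\equiv(L_0a)\partial_\lambda$ modulo $L_0$.
\end{proof}

An \emph{integral} is a polynomial $h$ in $\lambda$, with coefficients functions
on $M$ (or on a leaf), such that $L_0h=0$. Equivalently
\[
\dV h=(V_0h)\,\theta.
\]
If $h$ has degree at most $d$, then $V_0h$ has degree at most $d-1$, because
$\lambda V_0h=V_1h$. The words linear, quadratic and so on will refer to upper
bounds on the degree. An integral is \emph{trivial} on a leaf if its
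coefficients are constant there. When $M$ is selfdual, Lemma~\ref{lax} shows
that $a$ is an integral and that $L_1$ maps integrals to integrals.

Define a $1$-form $\omega$ along the leaves and a function $\kappa$ by
\begin{equation}\label{kappa}
\dV\theta_i=\omega\wedge\theta_i\quad(i=0,1),\qquad
\dV\omega=\kappa\,\theta_0\wedge\theta_1.
\end{equation}

\begin{lem}\label{curv}
Let $M$ be selfdual and put $q=V_0a$. Then $F(L_0,X)=q$ and
$F(V_0,V_1)=-\frac34\kappa$. Hence $F^-$ vanishes exactly where the quadratic
polynomial $q$ is zero, and $F^\cV$ vanishes exactly where $\kappa=0$.
\end{lem}

\begin{proof}
For any Weyl connection $D$, the equation $\mathcal T^\nabla\ell=0$ reads
$D^\nabla_{AA'}\ell^B=\delta_A^B\pi_{A'}$ for some spinor $\pi$. Changing $D$ by
a $1$-form $\Upsilon$ adds $\Upsilon_{CA'}\ell^C$ to $\pi_{A'}$. So $D$ can be
chosen to preserve $L$ and induce $\nabla$ on it, and the remaining freedom is
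$\Upsilon\in\vspan{\dd x,\dd y}$. Put $(x^0,x^1)=(x,y)$ and sum over repeated
indices. Then $D\dd x^i=-\Gamma^i_j\otimes\dd x^j$, where
$\Gamma^i_j=\Gamma^i_{jk}\dd x^k$ with $\Gamma^i_{jk}=\Gamma^i_{kj}$ because $D$
is torsion-free. The remaining freedom adds $3\Upsilon$ to $\Gamma^i_i$, so I
may assume $\Gamma^i_i=0$.

Define $\rho$ by $Dg=\rho\otimes g$. The bundle $L^2$ is the tensor product of
$\vspan{\dd x\wedge\dd y}$ with the densities of conformal weight three. In the
trivialization given by $g$ its connection form is $-\frac32\rho$, so
$F=-\frac34\dd\rho$.

The equation $Dg=\rho\otimes g$ gives, at fixed $\lambda$,
\[
D\theta=\rho\otimes\theta+\gamma^i\otimes\theta_i+\sigma\otimes\xi,
\qquad \gamma^i:=\Gamma^i_0+\lambda\Gamma^i_1,
\]
for some $1$-form $\sigma$. Therefore, on $\cF$,
\begin{equation}\label{dtheta}
\dd\theta=\eta\wedge\theta_1+(\rho+\gamma^0)\wedge\theta+\sigma\wedge\xi,
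\qquad \eta:=\dd\lambda+\gamma^1-\lambda\gamma^0.
\end{equation}
Restriction to the leaves gives $\rho|_\cV=\omega$, and hence the second
formula.

Evaluating~\eqref{dtheta} on $(L_0,X)$ gives $a=(\lambda\gamma^0-\gamma^1)(X)$.
So $\eta$, like $\xi$, annihilates $L_0$, $L_1$ and $V_0$. Differentiating this
expression for $a$ in $\lambda$ and using $\Gamma^i_i=0$ gives
$a_\lambda=3\gamma^0(X)$. Now take the exterior derivative of~\eqref{dtheta} and
evaluate it on $(L_0,L_1,V_0)$. As $\dd\xi=\dd x\wedge\dd\lambda$ vanishes on
the span of these vectors, the result is
\[
\dd\eta(L_1,V_0)+\dd\rho(L_0,X)+\dd\gamma^0(L_0,L_1)=0.
\]
The first term is $-\eta([L_1,V_0])=q$. The last is $\frac13L_0a_\lambda$, and
differentiating $L_0a=0$ in $\lambda$ gives $L_0a_\lambda=q$. Thus
$\dd\rho(L_0,X)=-\frac43q$, which is the first formula. Finally, a $2$-form is
selfdual if and only if it vanishes on all $\alpha$-planes.
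\end{proof}

Both constructions are instances of the following remark.

\begin{lem}\label{inverse}
Let $z$ be an integral with $V_0z\neq0$ on a dense subset of $\cF$. Suppose that
$Xz+\tilde az_\lambda=\tilde E$, where $\tilde a$ and $\tilde E$ are functions
of $(x,y,\lambda,z)$. Then $M$ is selfdual and $a=\tilde a$.
\end{lem}

\begin{proof}
Where $V_0z\neq0$, the map $\Phi=(x,y,\lambda,z)$ on $\cF$ is a submersion with
kernel $\vspan{L_0}$. It sends $X+\tilde a\partial_\lambda$ to the vector field
$\partial_x+\lambda\partial_y+\tilde a\partial_\lambda+\tilde E\partial_z$. So
$\vspan{L_0,X+\tilde a\partial_\lambda}$ is there the inverse image of a line
field, and is integrable. By continuity it is integrable everywhere, and
Lemma~\ref{lax} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
For~\eqref{walker}, $\theta\equiv\dd u+\lambda\,\dd v-Q\,\dd x$ modulo $\xi$. So
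$w=u+\lambda v$ is an integral with $V_0w=1$ and $Xw=Q$, and
\[
Xw+(\lambda R_0+R_1)w_\lambda=wR_0+R_2.
\]
By Lemma~\ref{inverse}, $g$ is selfdual and $a=\lambda R_0+R_1$. Clearly
$\omega=0$, and Lemma~\ref{curv} gives the assertions about $F$.

For~\eqref{env}, put $\mu=\lambda-r$. Then
\begin{equation}\label{thetaenv}
\theta\equiv\dd p-2t\,\dd r+\mu\,\dd t-Q\,\dd x\pmod\xi.
\end{equation}
Along the leaves $\theta_0=\Delta\,\dd p-r\,\dd t$ and $\theta_1=\dd t$, so $g$
is nondegenerate. Since $\dd f-p\,\dd r=-G_x\dd x-G_y\dd y$, the
polynomial~\eqref{parab} satisfies
\begin{equation}\label{dz}
\dd_Mz\equiv\mu(\dd p-2t\,\dd r+\mu\,\dd t)-(G_x+\lambda G_y)\,\dd x\pmod\xi.
\end{equation}
Equation~\eqref{HJ} says that $G_x+rG_y+K(r)=0$, whence
$\mu Q=G_x+\lambda G_y+K$. Therefore
\begin{equation}\label{dzK}
\dd_Mz\equiv\mu\theta+K\,\dd x\pmod\xi.
\end{equation}
So $z$ is an integral with $V_0z=\mu$ and $Xz=K$. By~\eqref{K} and
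Lemma~\ref{inverse}, $g$ is selfdual and $a=Pz+A$. Along the leaves
$\dV\theta_0=G_{pp}\,\dd p\wedge\dd t$ and $\dV\theta_1=0$, so that
$\omega=-G_{pp}\Delta^{-1}\dd t$. Hence
\begin{equation}\label{qk}
q=(\lambda-r)P,\qquad \kappa=-G_{ppp}\Delta^{-3},
\end{equation}
and Lemma~\ref{curv} completes the proof.
\end{proof}

\section{The normal forms}

In this section $M$ is selfdual, and I prove Theorem~\ref{main}. The appendix
provides three facts about the integrals on a connected open subset $\Sigma$ of
a single leaf.
\begin{enumerate}\itemsep=0pt
\item[(A)] The integrals of degree at most $d$ form a space of dimension at most
$\frac12(d+1)(d+2)$ (Lemma~\ref{finite}).
\item[(B)] If $\kappa\not\equiv0$ and $z$ is a nontrivial quadratic integral,
then every integral of degree at most $d$ is a linear combination of the
$\lambda^iz^j$ with $i+2j\leqslant d$ (Corollary~\ref{quad}$(i)$).
\item[(C)] If $\kappa\not\equiv0$ and $q\not\equiv0$, then there is a nontrivial
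quadratic integral on some open subset of $\Sigma$ on which $\kappa\neq0$.
\end{enumerate}
Here (C) is Corollary~\ref{quad}$(ii)$, applied to $a$ and the quintic integral
$L_1a=Xa+aa_\lambda$, whose coefficient of $\lambda^5$ is $3a_3^2$.

To pass from single leaves to $M$, I use the following observation.

\begin{lem}\label{param}
Let $h^1,\dots,h^n$ be integrals on $N\times\Sigma$ which are linearly
independent on every leaf. If an integral $h$ lies in their span on a dense set
of leaves, then $h=\sum c_ih^i$ for unique basic functions $c_i$.
\end{lem}

\begin{proof}
On a given leaf, choose $n$ pairs consisting of a point of $\Sigma$ and a value
of $\lambda$, at which the matrix of values of the $h^i$ is invertible. It stays
invertible on nearby leaves, where Cramer's rule defines basic functions $c_i$.
The identity holds on a dense set, hence everywhere.
\end{proof}

\subsection*{Linear integrals}

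The Walker case is known, but the proof is now short. Suppose $\kappa=0$ near a
point. Then $\omega$ is exact along the leaves, so after rescaling $g$ there are
coordinates with $\theta_0=\dd u$ and $\theta_1=\dd v$ along the leaves. Thus
$g=\dd u\,\dd x+\dd v\,\dd y-\widehat Q$ for some quadratic $Q$, and
$w=u+\lambda v$ is an integral with $L_1w=Q+av$.

By (A), the $\lambda^iw^j$ with $i+j\leqslant3$ form a basis of the cubic
integrals on each leaf. So $a$ and $L_1w$ are cubic polynomials in $(\lambda,w)$
with basic coefficients. Let $\alpha$ and $\beta$ be their homogeneous parts of
degree three. Since $Q$ has no term in $\lambda^3$, one has
$\beta(1,v)=v\,\alpha(1,v)$. Hence $\alpha=\lambda R_0$ and $\beta=wR_0$ for a
homogeneous quadratic $R_0$. Writing $a=\lambda R_0+R_1$ and $L_1w=wR_0+R_2$
gives~\eqref{walker}.

\subsection*{Quadratic integrals}

If $z$ is a quadratic integral, then $l=V_0z$ is linear in $\lambda$. I call $z$
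\emph{regular} at $m\in M$ if $l$ is not the zero polynomial at $m$.

Suppose that $z$ is nontrivial on every leaf and that $\kappa\neq0$ on a dense
set. The monomials $\lambda^iz^j$ are linearly independent on every leaf,
because $z$ is nonconstant there for all but finitely many values of $\lambda$.
So (B) and Lemma~\ref{param}, applied to the cubic integral $a$ and the quartic
integral $L_1z$, give
\begin{equation}\label{closed}
a=Pz+A,\qquad L_1z=E(\lambda,z),\qquad
E(\lambda,z)=\sum_{i+2j\leqslant4}e_{ij}\lambda^iz^j,
\end{equation}
where $P$ is linear, $A$ is cubic, and all coefficients are basic.

\begin{prop}\label{normal}
Suppose that $\kappa\neq0$ on a dense subset of a neighbourhood of $m$, and that
there is a quadratic integral $z$ which is regular at $m$. Then near $m$ the
conformal structure and foliation are those of an envelope metric.
\end{prop}

\begin{proof}
Exchanging $(x,\theta_0)$ with $(y,\theta_1)$ reverses the order of the
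coefficients of $z$ and of $l$, so I may assume $l_1(m)\neq0$. In the real case,
choose the sign of $z$ so that $l_1>0$. Replacing $g$ by $l_1g$ then gives
$l=\mu:=\lambda-r$ for a function $r$. Subtract from $z$ its value at $m$, and
define functions $f$, $p$, $t$ by~\eqref{parab}; they vanish at $m$. Since
\[
\dd_Mz=(\dd f-p\,\dd r)+\mu(\dd p-2t\,\dd r)+\mu^2\dd t
\]
and $\dV z=\mu\theta$, one has $\dd f=p\,\dd r$ and
$\theta=\dd p-2t\,\dd r+\mu\,\dd t$ along the leaves. As $t(m)=0$, it follows
that $(x,y,p,t)$ are coordinates near $m$. The function $G=pr-f$ satisfies
$\dV G=r\,\dV p$. Hence $G=G(x,y,p)$, $r=G_p$ and $f=pG_p-G$, and~\eqref{dz}
holds.

By~\eqref{closed}, the cubic polynomial $K:=Xz$ equals
$E(\lambda,z)-(Pz+A)z_\lambda$. The coefficient of $\lambda^4$ gives
\[
e_{02}t^2+e_{21}t+e_{40}=2t(P_1t+A_3).
\]
So $e_{02}=2P_1$, $e_{21}=2A_3$ and $e_{40}=0$, which is the form of $E$
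in~\eqref{ode}. Now~\eqref{dzK} holds by the definition of $K$. Comparing it
with~\eqref{dz} yields
\[
\mu\theta\equiv\mu(\dd p-2t\,\dd r+\mu\,\dd t)-(G_x+\lambda G_y+K)\,\dd x\pmod\xi.
\]
Setting $\lambda=r$ gives~\eqref{HJ}. Dividing by $\mu$ then
gives~\eqref{thetaenv}, with $Q$ as in~\eqref{env}. By~\eqref{gtheta}, $g$ is
the envelope metric.
\end{proof}

It remains to find a regular quadratic integral. A linear polynomial $l$ is
locally of the form $V_0z$, with $z$ a quadratic integral, if and only if
$\dV(l\theta)=0$. This holds if and only if there is a function $n$ with
\begin{equation}\label{p1}
\dV l_i+l_i\omega=n\theta_i\qquad(i=0,1).
\end{equation}
Differentiating~\eqref{p1} gives
\begin{equation}\label{p2}
\dV n+2n\omega=\kappa(l_1\theta_0-l_0\theta_1).
\end{equation}
Write $\dV\kappa+2\kappa\omega=\kappa_0\theta_0+\kappa_1\theta_1$. Since
$\dV(l_1\theta_0-l_0\theta_1)=-2n\,\theta_0\wedge\theta_1$, one more
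differentiation gives
\begin{equation}\label{p3}
4n\kappa+\kappa_0l_0+\kappa_1l_1=0.
\end{equation}

\begin{prop}\label{smooth}
If $q$ and $\kappa$ are both nonzero at $m$, then near $m$ there is a quadratic
integral which is regular at $m$.
\end{prop}

\begin{proof}
Work where $q\neq0$ and $\kappa\neq0$. Eliminating $n$ by~\eqref{p3}
turns~\eqref{p1} into the equation for a parallel section $(l_0,l_1)$ of a rank
two connection along the leaves, with matrix
$\omega\delta_{ij}+\theta_i\kappa_j/(4\kappa)$. The trace of this matrix is
$\frac52\omega+\dV\kappa/(4\kappa)$. So the curvature is
$\mathcal R\,\theta_0\wedge\theta_1$, where the matrix $\mathcal R$ has trace
$\frac52\kappa$ and is therefore nowhere zero.

By (C), each leaf has a dense open subset on which nonzero parallel sections
exist locally. These sections lie in $\ker\mathcal R$. By continuity
$\mathcal R$ has rank one everywhere, and $\ker\mathcal R$ is a line subbundle
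over a neighbourhood of $m$ in $M$. It is preserved by the connection on a dense
set, hence everywhere, and the induced connection is flat along the leaves.
Parallel transport of a nonvanishing section over a transversal gives a nowhere
zero solution $l$ of~\eqref{p1}. Integrating $l\theta$ along the leaves gives
$z$.
\end{proof}

\subsection*{Degenerate points}

In the analytic case, regular integrals also exist at the zeros of $q$ and
$\kappa$.

\begin{prop}\label{analytic}
Let $M$ be analytic, and suppose that neither $q$ nor $\kappa$ vanishes
identically near $m$. Then near $m$ there is a quadratic integral which is
regular at $m$.
\end{prop}

\begin{proof}
It suffices to treat the holomorphic case: in the real case, complexify and take
the real or imaginary part of the resulting integral. Let $N\times\Sigma$ be a
polydisc centred at $m$, and let $\Sigma_0$ be the central leaf.

\emph{Step 1: an integral which is nontrivial away from $\Sigma_0$.}
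Consider a leaf on which $q\not\equiv0$ and $\kappa\not\equiv0$; such leaves are
dense. By (C) and (B), on an open subset of it $a=Pz+A$, with $z$ a nontrivial
quadratic integral and $P\neq0$. By the identity theorem, $(a-A)/P$ is a
quadratic integral on the whole leaf. So the linear
system~\eqref{p1}--\eqref{p2} for $(l_0,l_1,n)$ has a nonzero solution on that
leaf.

This system is a rank three connection along the leaves. Let $T$ be the
holomorphic matrix of radial parallel transport from $N\times\{0\}$. For
$s\in\C^3$, the section $Ts$ is parallel on the leaf over $(x,y)$ if and only if
$s$ satisfies a family of linear equations, whose coefficients (the components
of the covariant derivative of $T$ at the points of $\Sigma$) are holomorphic in
$(x,y)$. By the previous paragraph, all $3\times3$ minors of this family vanish.
So it has a nonzero solution $s$ over the field of meromorphic germs at
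$0\in N$. Since holomorphic germs form a unique factorization domain, the
components of $s$ may be taken holomorphic and without common factor. As
$\dim N=2$, after shrinking $N$ one has $s\neq0$ on $N\setminus\{0\}$.

Integrating $l\theta$ along the leaves from $N\times\{0\}$ gives a holomorphic
quadratic integral $z$ on $N\times\Sigma$, which is nontrivial on every leaf
except possibly $\Sigma_0$. Equations~\eqref{closed} hold over
$N\setminus\{0\}$, and their coefficients extend over $N$ by Hartogs' theorem.

\emph{Step 2: $z$ is nontrivial on $\Sigma_0$.}
Otherwise $z=0$ on $\Sigma_0$. By~\eqref{closed}, the map
$\Phi=(x,y,\lambda,z)$ sends $L_1$ to the vector field
\[
\Xi=\partial_x+\lambda\partial_y+(Pz+A)\partial_\lambda+E\partial_z.
\]
Let $\cD\subset\cF$ be the local hypersurface swept out by the $3$-manifold
$\{x=y=0\}$ under the flow of $L_1$. Then $\Phi(\cD)$ lies in the surface swept
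out by the curve $\{x=y=z=0\}$ under the flow of $\Xi$. So $\Phi|_\cD$ has rank
at most two.

On $\cD$ the function $y/x$ is holomorphic and equal to $\lambda+O(x)$. Hence
$x$, $y/x$ and the coordinates of $\Sigma$ are coordinates on $\cD$, and for
small $x\neq0$, $\cD$ is locally a graph $\lambda=r$ over an open subset of $M$.
There $\dd x$ and $\dd y$ are independent, so the bound on the rank shows that
$r$ and $z(r)$ are basic. Then $(z-z(r))/(\lambda-r)$ is a linear integral,
nontrivial on each leaf. By Lemma~\ref{linear}, $\kappa$ vanishes on an open
subset of $M$, a contradiction.

\emph{Step 3: $z$ is regular at $m$.}
Suppose that $l_0=l_1=0$ at $m$. Then $n(m)\neq0$ by Step~2. By~\eqref{p1} and
the implicit function theorem, every nearby leaf contains a point at which
$l_0=l_1=0$ and $n$ has a nonzero value $n_0$. On such a leaf, $(l_0,l_1)$ are
coordinates centred at this point, and the vector field $U=l_0V_0+l_1V_1$ is
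$n_0$ times the Euler field plus higher order terms. Equation~\eqref{p3} reads
\[
U\kappa+\bigl(4n+2\omega(U)\bigr)\kappa=0.
\]
If the Taylor series of $\kappa$ on the leaf had a lowest nonzero term, of
degree $j$, this would give $(j+4)n_0=0$. So $\kappa$ vanishes on every nearby
leaf, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{curv}, $F^-$ and $F^\cV$ have the same zeros as $q$ and $\kappa$.
The form~\eqref{walker} was obtained above wherever $\kappa$ vanishes locally.
If $M$ is connected and analytic and neither invariant vanishes identically,
then each is nonzero on a dense set, and Propositions~\ref{analytic}
and~\ref{normal} give~\eqref{env} near every point. In the smooth case use
Proposition~\ref{smooth} in place of Proposition~\ref{analytic}. Finally, if a
nonempty open set is covered by the closed sets $\{F^-=0\}$ and $\{F^\cV=0\}$,
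then it meets the interior of one of them. This proves the density assertion.
\end{proof}

\section{The twistor correspondence and further consequences}

Along the flow of $L_1$ one has $y'=\lambda$, $y''=a$ and $y'''=L_1a$. Thus the
$\alpha$-surfaces project to curves in $N$, and these are the geodesics of a
projective structure exactly when $a$ is basic, that is, when the foliation is
selfdual. Near a point of $\cF$ where $q\neq0$, the functions $(x,y,\lambda,a)$
are coordinates on the quotient by $L_0$. The curves then solve a third order
equation, whose solution space is an open piece of the twistor space. For
envelope metrics this description extends across the root $r$ of $q$.

\begin{prop}\label{twistor}
For a holomorphic envelope metric, $\lambda=r$ is an $\alpha$-surface foliation,
and so defines a divisor in the twistor space. The map $\Phi=(x,y,\lambda,z)$
induces local maps from the twistor space to the solution space
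of~\eqref{ode}. These are local isomorphisms away from the divisor, and double
covers ramified along it wherever $G_{pp}\neq0$.
\end{prop}

\begin{proof}
The map $\Phi$ sends $L_0$ to zero and $L_1$ to the vector field
of~\eqref{ode}. So it descends to local leaf spaces, and its critical set is
preserved by the flows of $L_0$ and $L_1$. Since $V_0z=\lambda-r$, the critical
set is $\{\lambda=r\}$. On a slice where $x$ is constant, the induced map has
the form $(y,\lambda,s)\mapsto(y,\lambda,z)$, where $L_0s=0$ and $V_0s\neq0$.
Along the critical set $V_0^2z=-G_{pp}/\Delta$. Where this is nonzero, $z_s=0$
and $z_{ss}\neq0$, and the Morse lemma with parameters gives the result.
\end{proof}

Theorem~\ref{main} also shows that each of the two hypotheses discussed in the
introduction follows from a simple test.

\begin{cor}
Let $M$ be selfdual with a $\beta$-surface foliation.
\begin{enumerate}\itemsep=0pt
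\item[$(i)$] Suppose $M$ is connected and analytic. If one leaf has no
nontrivial quadratic integral near one of its points, then the foliation is
selfdual.
\item[$(ii)$] Suppose $M$ is real and smooth. If $F$ is nonzero on every real
$\alpha$-plane, then the conformal structure is locally given by~\eqref{walker}.
\end{enumerate}
\end{cor}

\begin{proof}
In both families, $w$ or $z$ is a nontrivial integral of degree at most two near
every point of every leaf. This gives $(i)$. For $(ii)$, $F^-$ is nowhere zero.
If $F^\cV$ were nonzero somewhere, the metric would be an envelope metric there,
and $q$ would have the real root $r$ by~\eqref{qk}.
\end{proof}

\begin{rem}
In the smooth part of Theorem~\ref{main}, the dense open set cannot be replaced
by $M$. Let $\chi(y)$ be smooth, positive for $y>0$ and zero for $y\leqslant0$.
Take the envelope metric near the origin with $P=1$, $A=B=C=0$ and
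$G(0,y,p)=\chi(-y)p^3$. The characteristics starting in $y\geqslant0$ are those
of the zero solution, along which $y$ is constant. So for $y\geqslant0$ one has
$G=0$, and the metric is of the form~\eqref{walker} with $(u,v)=(p,t)$ and
$a=\lambda w$. On this region add $\chi(y)w^2$ to both $R_0$ and $R_1$. The
resulting metric is smooth and selfdual. On every neighbourhood of the origin,
$F^-\not\equiv0$ and $F^\cV\not\equiv0$. However, for $y>0$ the quadratic
$q=\lambda+2\chi(y)(\lambda+1)w$ has no basic root, finite or infinite.
By~\eqref{qk}, the structure is therefore not that of an envelope metric near
the origin.
\end{rem}

\appendix
\section{Polynomial integrals on surfaces}

In this appendix $\Sigma$ is a connected surface, smooth real or holomorphic,
with a coframe $(\theta_0,\theta_1)$ and dual frame $(V_0,V_1)$. Define $\omega$
and $\kappa$ by~\eqref{kappa}. As before, an integral is a polynomial $h$ in
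$\lambda$ with $(V_1-\lambda V_0)h=0$. Its coefficients are now allowed to be
complex valued. In the real case, the real and imaginary parts of an integral
are integrals.

\begin{lem}\label{finite}
An integral of degree at most $d$ is determined by its $d$-jet at one point, and
such integrals form a space of dimension at most $\frac12(d+1)(d+2)$.
\end{lem}

\begin{proof}
This is the usual bound for Killing tensors. Put $h_i=0$ for $i<0$ and $i>d$.
The equation is $V_1h_i=V_0h_{i-1}$ for all $i$. Modulo derivatives of lower
order, it gives
\[
V_0^{j-b}V_1^bh_i\equiv V_0^jh_{i-b}\equiv V_1^jh_{i-b+j}.
\]
This depends only on $j$ and $i-b$, and vanishes unless
$0\leqslant i-b\leqslant d-j$. So at most $d-j+1$ derivatives of order
$j\leqslant d$ are free, and those of order $d+1$ are linear functions of the
$d$-jet. The $d$-jet therefore satisfies a linear ordinary differential equation
along any path.
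\end{proof}

In particular, a nontrivial integral is nontrivial on every nonempty open set.

\begin{lem}\label{linear}
If there is a nontrivial linear integral $z$, then $\kappa=0$.
\end{lem}

\begin{proof}
Here $\dd z=c\,\theta$ for a function $c\not\equiv0$. Differentiating gives
$\dd c+c\,\omega=0$. So $c$ is nowhere zero and $\omega$ is closed.
\end{proof}

\subsection*{A L\"uroth theorem}

L\"uroth's theorem provides a single generator for a field of functions. The
next result provides a single generator with polynomial expressions and control
of the degrees. No analyticity is assumed.

\begin{prop}\label{luroth}
Let $h^1$, $h^2$ be integrals of degrees at most $d_1,d_2\geqslant1$, with $h^1$
nontrivial. Then there are an integer $k\geqslant1$ and, on some nonempty
connected open subset of $\Sigma$, a nontrivial integral $z$ of degree at most
$k$ such that
\[
h^i=\sum_{0\leqslant j\leqslant d_i/k}c_{ij}(\lambda)z^j,\qquad
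c_{ij}\in\C[\lambda],\qquad \deg c_{ij}\leqslant d_i-jk.
\]
\end{prop}

\begin{proof}
\emph{Step 1: an algebraic surface.}
The monomials $\lambda^\alpha(h^1)^\beta(h^2)^\gamma$ with
$\alpha+\beta d_1+\gamma d_2\leqslant d$ are integrals of degree at most $d$,
and their number grows like $d^3$. By Lemma~\ref{finite}, $\lambda$, $h^1$ and
$h^2$ satisfy a nontrivial polynomial relation over $\C$.

Shrink $\Sigma$ so that $V_0h^1$ is nowhere the zero polynomial. Regard
$\iota=(h^1,h^2)$ as a map from $\Sigma$ to the space of sections of
$\mathcal E=\cO(d_1)\oplus\cO(d_2)$ over $\CP^1$. Shrink $\Sigma$ again so that
the Zariski closure $W$ of $\iota(\Sigma)$ is minimal. Then every nonempty open
subset of $\Sigma$ has Zariski dense image in $W$. It follows that $W$ is
irreducible, and that proper closed subsets of $W$ may be discarded by shrinking
$\Sigma$. In particular I may assume that $W$ is smooth. The polynomials
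$V_0h^1$ and $V_1h^1=\lambda V_0h^1$ are linearly independent over $\C$, so
$\dim W\geqslant2$.

Let $\cS_0$ be the Zariski closure of the image of the evaluation map
$W\times\CP^1\to\mathcal E$. It is irreducible, contains infinitely many
sections, and satisfies the polynomial relation, so it is a surface. Let $\cS$
be a smooth projective resolution of its closure in the projective completion of
$\mathcal E$. Write $\lambda\colon\cS\to\CP^1$ for the projection and
$\cS^\circ\subset\cS$ for the inverse image of $\cS_0$. The fibre coordinates of
$\mathcal E$ give holomorphic sections $H^i$ of $\lambda^*\cO(d_i)$ over
$\cS^\circ$. Since the fibres of $\cS_0$ are affine curves,
$\cS\setminus\cS^\circ$ contains an irreducible curve $\cB$ which maps onto
$\CP^1$.

\emph{Step 2: a family of rational curves.}
The evaluation map lifts to a dominant rational map from $W\times\CP^1$ to
$\cS$. Its indeterminacy locus has codimension at least two, so it projects to a
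proper closed subset of $W$, which I discard. Each $s\in W$ now gives a section
$\cC_s\subset\cS^\circ$ of $\lambda$. These sections have the same normal bundle
$\cO(k)$. The derivative of the family maps $T_sW$ injectively to
$H^0(\cC_s,\cO(k))$, because its composite with the derivative of
$\cS^\circ\to\mathcal E$ is the inclusion of $T_sW$ in $H^0(\CP^1,\mathcal E)$.
Hence $k\geqslant1$.

The restriction of $T^*\cS$ to $\cC_s$ is $\cO(-2)\oplus\cO(-k)$, and the curves
$\cC_s$ cover a dense subset of $\cS$. So $\cS$ has no nonzero holomorphic
$1$-forms, and $H^1(\cS,\cO)=0$ by Hodge symmetry. Fix $m\in\Sigma$, put
$\cC=\cC_{\iota(m)}$, and let $\sigma$ be a section of $\cO(\cC)$ with divisor
$\cC$. Then the sequence
\[
0\to\C\sigma\to H^0(\cS,\cO(\cC))\to H^0(\cC,\cO(k))\to0
\]
is exact.

\emph{Step 3: the generator.}
The complete irreducible curve $\cB$ is disjoint from $\cC$, so every section of
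$\cO(\cC)$ restricts on $\cB$ to a constant multiple of $\sigma$. Hence there
are sections $\tau_0$, $\tau_\infty$ of $\cO(\cC)$ which vanish on $\cB$ and
restrict on $\cC$ to the sections $1$ and $\lambda^k$ of $\cO(k)$.

A general fibre of $\lambda$ is smooth, and it is connected because $\lambda$
has a section. On such a fibre $\cO(\cC)$ has degree one, and $\tau_0$,
$\tau_\infty$ are nonzero sections with a common zero on $\cB$. They are
therefore proportional on the fibre, and evaluation on $\cC$ gives
$\tau_\infty=\lambda^k\tau_0$. Thus $\tau_0$ (over $\lambda\neq\infty$) and
$\tau_\infty$ (over $\lambda\neq0$) define a holomorphic section $\tau$ of
$\cO(\cC)\otimes\lambda^*\cO(-k)$, which has no zeros on $\cC$.

The quotient $\zeta=\sigma/\tau$ is a holomorphic section of $\lambda^*\cO(k)$
near $\cC$, vanishing to first order along $\cC$. So $(\lambda,\zeta)$
identifies a neighbourhood of $\cC$ with a neighbourhood of the zero section of
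$\cO(k)$. Expand $H^i=\sum_jc_{ij}\zeta^j$ along the fibres. The coefficient
$c_{ij}$ is a global section of $\cO(d_i-jk)$, so the sum is finite and has the
required degrees.

For $m'\in\Sigma$ near $m$, let $z(m')$ be the restriction of $\zeta$ to
$\cC_{\iota(m')}$. This is a polynomial of degree at most $k$, depending
holomorphically on $\iota(m')$, and $h^i=H^i(\lambda,z)$. Since
$V_0h^1=H^1_\zeta(\lambda,z)\,V_0z$ is nowhere the zero polynomial, neither
factor is. So $z$ is nonconstant, and
$H^1_\zeta(\lambda,z)\,(V_1-\lambda V_0)z=0$ shows that it is an integral.
\end{proof}

\begin{cor}\label{quad}
Suppose that $\kappa\not\equiv0$.
\begin{enumerate}\itemsep=0pt
\item[$(i)$] If $z$ is a nontrivial quadratic integral, then every integral $h$
of degree at most $d$ is a linear combination of the $\lambda^iz^j$ with
$i+2j\leqslant d$.
\item[$(ii)$] If $a$ is a nontrivial cubic integral and $e$ is a quintic
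integral with $e_5=3a_3^2$, then there is a nontrivial quadratic integral on
some open subset on which $\kappa\neq0$.
\end{enumerate}
In the real case, both statements also hold over $\mathbb R$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{luroth} on a connected open set where $\kappa\neq0$, and
let $\tilde z$ be the generator. Since $h^1$ is nontrivial, $k\leqslant d_1$,
and $k\neq1$ by Lemma~\ref{linear}.

For $(i)$, integrals of degree zero are constant, so assume $d\geqslant1$ and
take $(h^1,h^2)=(z,h)$. Then $k=2$, and $z$ is a nonzero constant multiple of
$\tilde z$ plus a constant quadratic. So $h$ has the stated form on an open set,
and hence everywhere by Lemma~\ref{finite}.

For $(ii)$, take $(h^1,h^2)=(a,e)$. If $k=2$, then $\tilde z$ is the required
integral. If $k=3$, then $a=c\tilde z+c_{10}(\lambda)$ with $c$ a nonzero
constant, and $e=c_{21}(\lambda)\tilde z+c_{20}(\lambda)$ with
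$\deg c_{21}\leqslant2$. So $e_5$ is an affine function of $a_3$ with constant
coefficients. As $e_5=3a_3^2$, the function $a_3$ is constant, and
$a-a_3\lambda^3$ is the required integral.

The real statements follow by taking real or imaginary parts.
\end{proof}

\begin{thebibliography}{99}\itemsep=0pt

\bibitem{Cal}
Calderbank D.M.J., Selfdual 4-manifolds, projective surfaces, and the
Dunajski--West construction, \emph{SIGMA} \textbf{10} (2014), 035, 18~pages,
arXiv:math/0606754.

\bibitem{CGGV}
Calvi\~no-Louzao E., Garc\'{\i}a-R\'{\i}o E., Gilkey P., V\'azquez-Lorenzo R.,
The geometry of modified Riemannian extensions, \emph{Proc. R. Soc. Lond.
Ser.~A} \textbf{465} (2009), 2023--2040, arXiv:0901.1633.

\bibitem{Chu}
Chudecki A., Hyperheavenly spaces and their application in Walker and
para-K\"ahler geometries: part~II, arXiv:2211.03207.

\bibitem{DaMu}
Davidov J., Mu\v skarov O., Self-dual Walker metrics with a two-step nilpotent
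Ricci operator, \emph{J.~Geom. Phys.} \textbf{57} (2006), 157--165.

\bibitem{DGV}
D\'{\i}az-Ramos J.C., Garc\'{\i}a-R\'{\i}o E., V\'azquez-Lorenzo R.,
Four-dimensional Osserman metrics with nondiagonalizable Jacobi operators,
\emph{J.~Geom. Anal.} \textbf{16} (2006), 39--52.

\bibitem{DM}
Dunajski M., Mettler T., Gauge theory on projective surfaces and anti-self-dual
Einstein metrics in dimension four, arXiv:1509.04276.

\bibitem{DW}
Dunajski M., West S., Anti-self-dual conformal structures with null Killing
vectors from projective structures, \emph{Comm. Math. Phys.} \textbf{272}
(2007), 85--118, arXiv:math/0601419.

\bibitem{FL}
Falla Luza M., Loray F., Projective structures, neighborhoods of rational curves
and Painlev\'e equations, arXiv:1707.07868.

\bibitem{Hit}
Hitchin N.J., Complex manifolds and Einstein's equations, in Twistor Geometry
and Nonlinear Systems, \emph{Lecture Notes in Math.}, Vol.~970, Springer,
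Berlin, 1982, 73--99.

\bibitem{Kry}
Kry\'nski W., Webs and projective structures on a plane, arXiv:1303.4912.

\bibitem{LaMa}
Law P.R., Matsushita Y., Algebraically special, real alpha-geometries,
arXiv:0808.2082.

\bibitem{LM}
LeBrun C., Mason L.J., Nonlinear gravitons, null geodesics, and holomorphic
disks, \emph{Duke Math.~J.} \textbf{136} (2007), 205--273.

\bibitem{Lvo}
Lvovski S., On fields of meromorphic functions on neighborhoods of rational
curves, arXiv:2408.14061.

\bibitem{Nak}
Nakata F., Self-dual Zollfrei conformal structures with $\alpha$-surface
foliation, \emph{J.~Geom. Phys.} \textbf{57} (2007), 2077--2097.

\bibitem{Pen}
Penrose R., Nonlinear gravitons and curved twistor theory, \emph{Gen. Relativity
Gravitation} \textbf{7} (1976), 31--52.

\bibitem{PR}
Penrose R., Rindler W., Spinors and space-time, Vol.~2, Cambridge University
Press, Cambridge, 1986.

\end{thebibliography}

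\end{document}
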